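\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eqd}{\overset{d}{=}}

\title[Order statistics and the exponential law]{Sukhatme--R\'enyi characterizations of the exponential law without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Sukhatme--R\'enyi representation of a single order statistic $X_{k:n}$ characterizes the exponential law among all laws on $[0,\infty)$. For the maximum it does, which proves the conjecture of Arnold and Villase\~nor without the analyticity assumed in earlier work. For $k<n$ there are infinitely many non-exponential solutions with bounded densities. The related identity $X_{k:n}\eqd X_{k-1:n-1}+X_0/n$ characterizes the exponential law if and only if $k=n$ or $1+\frac12+\dots+\frac1{k-1}<\log n$.
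\end{abstract}

\maketitle

\section{Introduction}
The order statistics of an exponential sample have independent spacings, as was found by Sukhatme \cite{Su} and R\'enyi \cite{Re}. If $X_0,X_1,\ldots,X_n$ are independent copies of an exponential variable and $X_{k:n}$ is the $k$th smallest of $X_1,\ldots,X_n$, then for $2\le k\le n$ this gives
\begin{align}
X_{k:n}&\eqd \frac{X_1}{n}+\frac{X_2}{n-1}+\dots+\frac{X_k}{n-k+1},\label{eq:R}\\
X_{k:n}&\eqd X_{k-1:n}+\frac{X_0}{n-k+1},\label{eq:A}\\
X_{k:n}&\eqd X_{k-1:n-1}+\frac{X_0}{n}.\label{eq:B}
\end{align}
It is natural to ask whether one such identity, for one pair $(k,n)$, forces the law to be exponential. Arnold and Villase\~nor \cite{AV} proved this for $k=n=2$ and laws with an analytic density, and they conjectured the extension to maxima of larger samples. Still for analytic densities, the conjecture was confirmed by Chakraborty and Yanev \cite{CY,YC}. The median of three was treated by Obradovi\'c \cite{Ob}, and all three identities for all $(k,n)$ by Milo\v{s}evi\'c and Obradovi\'c \cite{MO}. These proofs compare Taylor coefficients of the density at the origin, so they leave open whether the characterizations hold for general laws. The question matters for the tests of exponentiality built on such identities (see for example \cite{JMNOV}), since a test that compares the two sides cannot detect another solution. To our knowledge the answer was known only for the degenerate version $X_{1:n}\eqd X_1/n$, which has non-exponential solutions \cite{GK}. We answer the question for all three identities and all $(k,n)$.

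Our method is to write each identity as a fixed point equation for an order-preserving operator, and to compare a solution with explicit barriers. In Theorem~\ref{thm:max} we show that every decomposition of the maximum into two or more independent scaled order statistics that is valid for the exponential law characterizes it. No assumption on the law is needed. The use of monotone operators for characterization problems goes back to Kakosyan, Klebanov and Melamed \cite{KKM}, and our touching arguments are in the spirit of the sliding method \cite{BN}. The main point is that the regularity at the origin, which is usually a hypothesis, follows here from the equation.

For $k<n$ the situation is different. In Theorem~\ref{thm:periodic} we construct an infinite-dimensional family of solutions of \eqref{eq:R} and of \eqref{eq:A}, with densities uniformly close to $e^{-x}$. Thus the corresponding theorems of \cite{Ob,MO} become false without their analyticity hypothesis. For \eqref{eq:B} the answer depends on the sign of $\log n-\sum_{j<k}1/j$. If it is positive, the identity characterizes the exponential law (Theorem~\ref{thm:unique}). If it is negative, there is a solution with a stretched exponential tail (Theorem~\ref{thm:heavy}). The resulting classification is Corollary~\ref{cor:class}.

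\section{Preliminaries on order statistics}
By a \emph{distribution function} we mean a nondecreasing right-continuous function $W:[0,\infty)\to[0,\infty)$, extended by zero to negative arguments. Such a function is upper semicontinuous. A \emph{law} is the distribution function $F$ of a probability measure on $[0,\infty)$ other than the point mass at $0$. We write $\bar F=1-F$ and $U_\lambda(x)=1-e^{-\lambda x}$. We put
\[
(V*W)(x)=\int_{[0,x]}V(x-y)\,dW(y).
\]
On distribution functions this product is commutative, associative and nondecreasing in each factor, and its value at $x$ depends only on the restrictions to $[0,x]$. For $u,v\ge0$ we have
\begin{equation}\label{eq:beta}
x^u*x^v=\frac{\Gamma(1+u)\Gamma(1+v)}{\Gamma(1+u+v)}\,x^{u+v}.
\end{equation}
Throughout, $m=n-k+1$. For a sample from $F$, the variable $X_{k:n}$ has distribution function $B_{k,n}(F)$, where
\[
B_{k,n}(u)=k\binom nk\int_0^u t^{k-1}(1-t)^{m-1}\,dt.
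\]

\begin{lem}\label{lem:beta}
The function $B_{k,n}$ is an increasing bijection of $[0,1]$ with the following properties.
\begin{enumerate}
\item $u^{-k}B_{k,n}(u)$ is nonincreasing and tends to $\binom nk$ as $u\to0$.
\item $(1-u)^m\le 1-B_{k,n}(u)\le\binom nm(1-u)^m$, and the upper bound is an asymptotic equality as $u\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) substitute $t=us$ in the integral. For (2) note that $1-B_{k,n}(u)$ is the probability that at least $m$ of $n$ independent events of probability $1-u$ occur.
\end{proof}

\begin{Def}
A \emph{decomposition} of $X_{k:n}$ is an identity
\begin{equation}\label{eq:dec}
X_{k:n}\eqd\sum_{i=1}^p c_iX^{(i)}_{k_i:n_i},\qquad p\ge2,\quad c_i>0,
\end{equation}
in which the summands come from independent samples, and which holds when all samples are exponential with the same parameter. A \emph{solution} is a law $F$ for which \eqref{eq:dec} holds when all samples are drawn from $F$. We write
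\[
G_i^F(x)=B_{k_i,n_i}\bigl(F(x/c_i)\bigr),\qquad SF=G_1^F*\dots*G_p^F,\qquad TF=B_{k,n}^{-1}\circ SF.
\]
\end{Def}

The solutions are the laws with $TF=F$. The operator $T$ preserves the pointwise order, commutes with the rescalings $F\mapsto F(r\,\cdot)$, is continuous under weak convergence, and fixes every $U_\lambda$. The identities \eqref{eq:R}, \eqref{eq:A} and \eqref{eq:B} are decompositions.

\begin{lem}\label{lem:rates}
For every decomposition, the numbers $j/c_i$ with $1\le i\le p$ and $n_i-k_i<j\le n_i$ are $m,m+1,\ldots,n$, each occurring once. In particular $\sum_i k_i=k$. If $k=n$, then
\[
\sum_i c_i>1\qquad\text{and}\qquad \prod_i\binom{n_i}{k_i}k_i!\,c_i^{-k_i}=n!.
\]
\end{lem}

\begin{proof}
For the law $U_1$ the Laplace transform of $X_{k:n}$ is $\prod_{j=m}^n j/(j+z)$. Comparing poles on both sides of \eqref{eq:dec} gives the first claim. Let $k=n$. The product formula follows by multiplying all the numbers $j/c_i$. One of them equals $1$, so some $c_i\ge1$. Since $p\ge2$, the sum of the $c_i$ exceeds $1$.
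\end{proof}

\section{Decompositions of the maximum}
In this section we fix a decomposition with $k=n$ and a solution $F$, so that $SF=F^n$. We let
\[
q_-=\liminf_{x\to0}\frac{F(x)}x,\qquad q_+=\limsup_{x\to0}\frac{F(x)}x,
\]
both in $[0,\infty]$.

\subsection{Comparison with exponential laws}
Let $U=U_\lambda$. The distribution function $G_2^U*\dots*G_p^U$ belongs to a sum of $n-k_1\ge1$ independent exponential variables. Hence its density $\rho$ is continuous and positive on $(0,\infty)$, and $\rho(t)$ is asymptotic to a positive multiple of $t^{n-k_1-1}$ as $t\to0$.

\begin{lem}\label{lem:touch}
Let $c>0$ and $D=G_1^F-c^{k_1}G_1^U$. If $c\le1$ and $F\ge cU$, then $D\ge0$ and
\[
F(x)^n-c^nU(x)^n\ge c^{n-k_1}\int_0^xD(t)\rho(x-t)\,dt\qquad\text{for all }x>0.
\]
If $c\ge1$ and $F\le cU$, then $D\le0$ and the reverse inequality holds.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:beta}(1) we have $G_i^F\ge c^{k_i}G_i^U$ for all $i$ in the first case, and $G_i^F\le c^{k_i}G_i^U$ in the second. Apply this to the factors $i\ge2$ of $SF=F^n$ and subtract $c^nSU=c^nU^n$.
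\end{proof}

\begin{lem}\label{lem:sandwich}
We have $q_-<\infty$. If $q_->0$, then $F\ge U_{q_-}$. If $q_+<\infty$, then $F\le U_{q_+}$.
\end{lem}

\begin{proof}
Let $0<\lambda<q_-$ and $U=U_\lambda$, and suppose that $c=\inf_{x>0}F(x)/U(x)<1$. The quotient exceeds $1$ near $0$ and tends to $1$ at infinity. Hence $c>0$, and there is $x_*>0$ at which the left limit of $F$ equals $cU(x_*)$. The function $D$ of Lemma~\ref{lem:touch} is nonnegative, and it is positive on an interval $(0,t_0)$. As $x$ increases to $x_*$, the left side of the inequality in that lemma tends to $0$. By Fatou's lemma the right side stays away from $0$. This contradiction shows that $F\ge U_\lambda$. Letting $\lambda$ increase to $q_-$ gives the second claim. It also gives $q_-<\infty$, because $F$ is not the point mass at $0$.

Now let $\lambda>q_+$ and suppose that $c=\sup_{x>0}F(x)/U(x)>1$. The quotient is less than $1$ near $0$ and tends to $1$ at infinity, so the supremum is attained at some $x_*>0$. Here $D\le0$, and $D<0$ on an interval $(0,t_0)$. Lemma~\ref{lem:touch} gives $F(x_*)^n<c^nU(x_*)^n$, a contradiction. Thus $F\le U_\lambda$, and we let $\lambda$ decrease to $q_+$.
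\end{proof}

\subsection{Regularity at the origin}
It remains to prove $0<q_-=q_+$. The following barrier carries upper bounds from small scales to all larger ones. For $L\ge1$ let $W_L(x)=\max(x-1,L)$ on $[0,\infty)$.

\begin{lem}\label{lem:barrier}
For every $L\ge1$ there is $R_L\ge L+1$ such that for all $r>0$
\[
\sup_{x\ge0}\frac{F(rx)}{W_L(x)}=\sup_{0\le x\le R_L}\frac{F(rx)}{W_L(x)}.
\]
\end{lem}

\begin{proof}
Let $w_i(x)=\max(x-c_i,c_iL)^{k_i}/k_i!$ on $[0,\infty)$ and $Q=n!\,w_1*\dots*w_p$. We have $w_i(x)=(x-c_i)_+^{k_i}/k_i!+e_i(x)$, where $de_i$ is a compactly supported signed measure of total mass zero. Expand the convolution and use \eqref{eq:beta}. The term without any $e_i$ is $(x-\sum_i c_i)_+^n$. Every other term is a truncated power of degree at most $n-1$, convolved with a compactly supported measure of mass zero. For large $x$ such a term is a polynomial of degree at most $n-2$. Hence
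\[
Q(x)=\Bigl(x-\sum_ic_i\Bigr)^n+O(x^{n-2}).
\]
Since $\sum_i c_i>1$, there is $R_L\ge L+1$ with $Q(x)<(x-1)^n=W_L(x)^n$ for $x\ge R_L$.

Let $c>0$ be the supremum on the left. It is attained, because the quotient is upper semicontinuous and tends to $0$. By Lemma~\ref{lem:beta}(1),
\[
G_i^F(rx)\le\binom{n_i}{k_i}c^{k_i}W_L(x/c_i)^{k_i}=c^{k_i}\binom{n_i}{k_i}k_i!\,c_i^{-k_i}\,w_i(x).
\]
Lemma~\ref{lem:rates} now gives $F(rx)^n=SF(rx)\le c^nQ(x)$. So the supremum is not attained at any $x\ge R_L$.
\end{proof}

\begin{thm}\label{thm:max}
Every solution of a decomposition of $X_{n:n}$ is an exponential law.
\end{thm}

\begin{proof}
Lemma~\ref{lem:barrier} with $L=1$ gives $F(rx)\le F(rR_1)\,x$ for $x\ge1$. Equivalently,
\[
\frac{F(t)}t\le R_1\frac{F(y)}y\qquad\text{for }t\ge y/R_1.
\]
Put $q=q_-$, which is finite, and choose $y_l\to0$ with $F(y_l)/y_l\to q$. We obtain $F(t)\le R_1qt$ for all $t>0$. Thus $q>0$, and $F\ge U_q$ by Lemma~\ref{lem:sandwich}.

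Apply Lemma~\ref{lem:touch} with $U=U_q$, $c=1$ and $x=y_l$. The left side is $o(y_l^n)$, so
\[
\int_0^1y_l^{-k_1}D(y_ls)(1-s)^{n-k_1-1}\,ds\to0.
\]
As $D\ge0$, the functions $s\mapsto y_l^{-k_1}G_1^F(y_ls)$ converge to $\binom{n_1}{k_1}(qs/c_1)^{k_1}$ in $L^1(0,s_0)$ for every $s_0<1$. They are monotone and the limit is continuous, so they converge pointwise on $(0,1)$. By Lemma~\ref{lem:beta}(1) it follows that $F(y_lt)/y_l\to qt$ for $0<t<1/c_1$. By monotonicity this convergence is uniform on $[0,1/(2c_1)]$.

Fix $L$ and let $r_l=y_l/(2c_1R_L)$. Then $F(r_lx)/r_l\to qx$ uniformly on $[0,R_L]$. Since $x\le(1+1/L)W_L(x)$, Lemma~\ref{lem:barrier} gives
\[
F(r_lx)\le\bigl(q(1+1/L)+o(1)\bigr)\,r_lW_L(x)\qquad\text{uniformly for }x\ge0.
\]
For fixed $t>0$ take $x=t/r_l$. Letting $l\to\infty$ and then $L\to\infty$ yields $F(t)\le qt$. Hence $q_+=q$, and $F=U_q$ by Lemma~\ref{lem:sandwich}.
\end{proof}

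\begin{ex}
For $1\le r<n$ the identity
\[
X_{n:n}\eqd X_{r:r}+\frac{X_{r+1}}{r+1}+\dots+\frac{X_n}n
\]
is a decomposition, so it characterizes the exponential law. For analytic densities this is the theorem of \cite{YC}. The cases $r=1$ and $r=n-1$ are \eqref{eq:R} and \eqref{eq:B} with $k=n$. Theorem~\ref{thm:max} also covers $X_{n:n}\eqd X_{n-1:n}+X_0$, which is \eqref{eq:A}.
\end{ex}

\section{Decompositions of lower order statistics}
From now on $2\le k<n$, so that $2\le m\le n-1$. We write $B=B_{k,n}$.

\subsection{Solutions with log-periodic tails}
Consider a decomposition whose first summand is a single observation divided by $m$, as in \eqref{eq:R} and \eqref{eq:A}. We write it as $X_{k:n}\eqd X/m+Y$. By Lemma~\ref{lem:rates}, for the law $U=U_1$ the variable $Y$ is a sum of independent exponential variables with rates $m+1,\ldots,n$. We fix
\[
\delta=\frac1{2m+2},\qquad \beta=1-\delta,\qquad s=m-\frac\delta2,\qquad \nu=\max(n,n_2,\ldots,n_p),
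\]
and consider parameters $0<\varepsilon\le\eta<1$ with $\varepsilon\le\delta/(4\nu)$. The letter $C$ denotes constants that depend only on the decomposition.

\begin{Def}
A Lipschitz function $H$ on $[0,\infty)$ is an \emph{$\varepsilon$-profile} if $H(mx)=mH(x)$ for all $x$ and $|H'-1|\le\varepsilon$ almost everywhere. Given $H$ and $K\ge0$, let $\cK$ be the set of laws $F$ with a density $f$ such that
\begin{gather}
U_{1-\varepsilon}\le F\le U_{1+\varepsilon},\label{eq:K1}\\
e^{-K-H}\le\bar F\le e^{K-H},\label{eq:K2}\\
|f(x)-e^{-x}|\le\eta e^{-\beta x}\quad\text{almost everywhere}.\label{eq:K3}
\end{gather}
\end{Def}

\begin{lem}\label{lem:K12}
If $K$ is large enough and $F\in\cK$, then $TF$ satisfies \eqref{eq:K1} and \eqref{eq:K2}.
\end{lem}

\begin{proof}
Condition \eqref{eq:K1} is preserved because $T$ is monotone and fixes each $U_\lambda$. It also shows that $Y$ is stochastically smaller than its counterpart for $U_{1-\varepsilon}$. Since $(1+\varepsilon)m/(1-\varepsilon)\le m+\frac12$, we get $\E e^{(1+\varepsilon)mY}\le C_0$ for a constant $C_0$. Extend $H$ by zero to negative arguments. Then $H(mx-mY)\ge mH(x)-(1+\varepsilon)mY$, so
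\[
e^{-K-mH(x)}\le\bar F(mx)\le\pp(X/m+Y>x)=\E\bar F(mx-mY)\le C_0e^{K-mH(x)}.
\]
By Lemma~\ref{lem:beta}(2), the law $TF$ satisfies \eqref{eq:K2} once $e^{(m-1)K}\ge\max\bigl(C_0,\binom nm\bigr)$.
\end{proof}

\begin{lem}\label{lem:K3}
There is $\theta>0$, depending only on $m$, such that for $F\in\cK$ the law $TF$ has a density $\tilde f$ which is continuous on $(0,\infty)$ and satisfies
\[
|\tilde f(x)-e^{-x}|\le C(\varepsilon+\eta^{1+\theta})e^{-\beta x}.
\]
\end{lem}

\begin{proof}
Any law $F$ with \eqref{eq:K1} satisfies $|\log(F/U)|\le2\varepsilon$ and $|\log\bar F(t)+t|\le\varepsilon t$. Therefore, for $k'\le n'\le\nu$,
\begin{equation}\label{eq:ratio}
\Bigl|\Bigl(\frac{B'_{k',n'}(F(t))}{B'_{k',n'}(U(t))}\Bigr)^{\pm1}-1\Bigr|\le C\varepsilon e^{\delta t}.
\end{equation}
Let $z$ and $y$ be the densities of $X/m$ and $Y$, and let $P$ and $G$ be their distribution functions. A subscript $0$ marks the same objects for the law $U$. We write $\star$ for the convolution of functions with respect to Lebesgue measure.

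Let $i\ge2$ and $m_i=n_i-k_i+1$. By \eqref{eq:K1}, \eqref{eq:K3} and \eqref{eq:ratio},
\[
|B_{k_i,n_i}'(F(t))f(t)-B_{k_i,n_i}'(U(t))e^{-t}|\le C\eta\,t^{k_i-1}e^{-m_i\beta t}.
\]
Each of the two densities on the left obeys the same bound without the factor $\eta$. Moreover $m_i\beta/c_i\ge(m+1)\beta=m+\frac12$ by Lemma~\ref{lem:rates}. Replacing the summands of $Y$ one at a time gives
\begin{equation}\label{eq:y}
|y(x)-y_0(x)|\le C\eta\,x^{k-2}e^{-(m+1/2)x}.
\end{equation}
By \eqref{eq:K1} we have $G_0((1-\varepsilon)x)\le G(x)\le G_0((1+\varepsilon)x)$, and likewise for $P$. As $y_0(x)\le Cx^{k-2}e^{-(m+1)x}$ and $m(1-\varepsilon)\ge s+\delta/4$, it follows that
\begin{equation}\label{eq:PG}
|G-G_0|\le C\varepsilon\,x^{k-1}e^{-(m+1/2)x},\qquad |P-P_0|\le C\varepsilon\min(x,1)e^{-sx}.
\end{equation}
Next, put $\tau=\frac12\log(1/\eta)$ and $\theta=\delta/(8m)$. Using \eqref{eq:K3} on $[0,\tau]$ and \eqref{eq:K1} on $[\tau,\infty)$ we obtain
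\begin{equation}\label{eq:L1}
\int_0^\infty|z-z_0|e^{sx}\,dx=\int_0^\infty|f(t)-e^{-t}|e^{st/m}\,dt\le\eta e^\tau+Ce^{-\delta\tau/(4m)}\le C\eta^\theta.
\end{equation}

Let $g=z\star y$ and $\omega(x)=\min(x,1)^{k-1}e^{-sx}$. We estimate the three terms of
\[
g-g_0=(z-z_0)\star y_0+z_0\star(y-y_0)+(z-z_0)\star(y-y_0).
\]
The first term equals $y_0(0)(P-P_0)+(P-P_0)\star y_0'$. The function $y_0$ is a linear combination of $e^{-(m+1)x},\ldots,e^{-nx}$ which vanishes to order $k-2$ at $0$. So \eqref{eq:PG} bounds this term by $C\varepsilon\omega$. Since $z_0(x)=me^{-mx}$, the second term equals $m(G-G_0)-mz_0\star(G-G_0)$, and \eqref{eq:PG} bounds it by $C\varepsilon\omega$ as well. The third term is at most $C\eta^2x^{k-1}$ for $x\le1$, by \eqref{eq:K3} and \eqref{eq:y}. It is at most $C\eta^{1+\theta}e^{-sx}$ for all $x$, by \eqref{eq:y} and \eqref{eq:L1}. Altogether $|g-g_0|\le C(\varepsilon+\eta^{1+\theta})\omega$.

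The function $g$ is continuous, because $z$ is bounded and $y$ is integrable. Thus $TF$ has the density $\tilde f=g/B'(TF)$, which is continuous on $(0,\infty)$. As $g_0=B'(U)e^{-x}$, we have
\[
\tilde f-e^{-x}=\frac{g-g_0}{B'(TF)}+e^{-x}\Bigl(\frac{B'(U)}{B'(TF)}-1\Bigr).
\]
The law $TF$ satisfies \eqref{eq:K1}, so
\[
B'(TF(x))\ge C^{-1}\min(x,1)^{k-1}e^{-(m-1)(1+\varepsilon)x}.
\]
The claim follows from $s-(m-1)(1+\varepsilon)\ge\beta$ and from \eqref{eq:ratio} applied to $TF$.
\end{proof}

\begin{thm}\label{thm:periodic}
Let $2\le k<n$ and consider a decomposition $X_{k:n}\eqd X/m+Y$. For every sufficiently small $\eta>0$ there is $\varepsilon>0$ with the following property. For every $\varepsilon$-profile $H$ there is a solution $F$ whose density $f$ is continuous on $(0,\infty)$, and
\[
|f(x)-e^{-x}|\le\eta e^{-\beta x},\qquad -\log\bar F(x)=H(x)+O(1).
\]
Distinct profiles give distinct solutions, and $F$ is not exponential unless $H$ is linear.
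\end{thm}

\begin{proof}
Choose $K$ as in Lemma~\ref{lem:K12}. Take $\eta$ with $C\eta^\theta\le\frac12$ and then $\varepsilon$ with $C\varepsilon\le\eta/2$. By Lemmas~\ref{lem:K12} and~\ref{lem:K3} we have $T\cK\subset\cK$. The law $1-e^{-H}$ lies in $\cK$ if $\varepsilon/\eta$ is small enough, since $|H'e^{-H}-e^{-x}|\le\varepsilon(1+x)e^{-(1-\varepsilon)x}$.

The set $\cK$ is convex. It is closed in the supremum norm, because \eqref{eq:K3} can be written as an inequality for the increments of $F$. Its elements are uniformly Lipschitz and tend to $1$ uniformly, so it is compact. The operator $T$ is continuous on $\cK$, as weak convergence to a continuous law is uniform. By Schauder's theorem $T$ has a fixed point $F\in\cK$. The last assertion follows from $H(x)=-\lim_{j\to\infty}m^{-j}\log\bar F(m^jx)$.
\end{proof}

\begin{ex}
For small $t\ne0$ the function $H(x)=x+tx\sin(2\pi\log x/\log m)$ is a nonlinear $\varepsilon$-profile. For $k=1$ the law $1-e^{-H}$ itself solves $X_{1:n}\eqd X_1/n$. This is the classical counterexample, see \cite{GK}.
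\end{ex}

\subsection{Uniqueness below the harmonic threshold}
We turn to the identity \eqref{eq:B}. With $A=B_{k-1,n-1}$ we have $SF=A(F)*F(n\,\cdot)$. The value $SF(x)$ makes sense for every distribution function that is at most $1$ on $[0,nx]$. Near the origin the equation is governed by the homogeneous operator
\[
S_0W=\frac kn\,W^{k-1}*W(n\,\cdot).
\]
Indeed $SF\le\binom nkS_0F$ by Lemma~\ref{lem:beta}(1). By \eqref{eq:beta},
\[
\frac kn\,x^u*(nx)^v=J(u,v)\,x^{u+v},\qquad J(u,v)=kn^{v-1}\frac{\Gamma(1+u)\Gamma(1+v)}{\Gamma(1+u+v)}.
\]
Thus $S_0(x^a)=\kappa(a)x^{ka}$ with $\kappa(a)=J((k-1)a,a)$. We put
\[
d=\log n-\sum_{j=1}^{k-1}\frac1j.
\]

\begin{lem}\label{lem:kappa}
We have $\kappa(1)=1$ and $\kappa'(1)=d$. If $d>0$, then $\kappa(a)<1$ for $0\le a<1$.
\end{lem}

\begin{proof}
The first equality is immediate. With the digamma function $\psi$ we have
\[
\kappa'(1)=\log n+(k-1)\psi(k)+\psi(2)-k\psi(k+1)=d.
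\]
The function
\[
\chi(t)=t\psi'(1+t)=\int_0^\infty\frac{v/t}{e^{v/t}-1}\,e^{-v}\,dv
\]
is increasing. Hence $a(\log\kappa)''(a)=(k-1)\chi((k-1)a)+\chi(a)-k\chi(ka)<0$ for $a>0$. So $\log\kappa$ is concave, which gives the last claim.
\end{proof}

For the rest of this subsection let $d>0$ and let $F$ be a solution of \eqref{eq:B}. The number $u=F(0)$ satisfies $uA(u)=B(u)$, while $B(u)=uA(u)+(1-u)B_{k,n-1}(u)$. Since $u\ne1$, we get $F(0)=0$. Each endpoint of the support of $F$ is unchanged by multiplication by $1+1/n$, so the endpoints are $0$ and $\infty$. Hence $0<F<1$ on $(0,\infty)$. The next proof uses the device of P\'olya peaks, see \cite{Ed}.

\begin{lem}\label{lem:peaks}
For every $a<1$ we have $F(x)=o(x^a)$ as $x\to0$.
\end{lem}

\begin{proof}
Let $b=\liminf_{x\to0}\log F(x)/\log x$, and suppose that $b<1$. Choose $b'>b$. Choose $b''\in(0,b)$ if $b>0$, and $b''=0$ if $b=0$. Since $\kappa(b)<1$, we can take both so close to $b$ that $V(t)=\max(t^{b'},t^{b''})$ satisfies $S_0V(1)<1$. By the choice of the exponents, $F(x)=o(x^{b''})$ and $F(x)/x^{b'}$ is unbounded as $x\to0$.

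For $\sigma>0$ the quotient $F(x)/\max(x^{b'},\sigma x^{b''})$ therefore attains its maximum $M_\sigma$ at some $x_\sigma>0$, and $M_\sigma\to\infty$ as $\sigma\to0$. As $M_\sigma\le x_\sigma^{-b'}$, we have $x_\sigma\to0$. Maximality gives $F(tx_\sigma)\le V(t)F(x_\sigma)$ for all $t\ge0$. Thus
\[
B(F(x_\sigma))=SF(x_\sigma)\le\binom nkS_0V(1)\,F(x_\sigma)^k.
\]
For small $\sigma$ this contradicts Lemma~\ref{lem:beta}(1). So $b\ge1$, which is the claim.
\end{proof}

\begin{lem}\label{lem:hopf}
There is $x_0>0$ such that for every $\mu>0$ the inequality $F\le U_\mu$ on $[x_0,nx_0]$ implies $F\le U_\mu$ on $[0,x_0]$.
\end{lem}

\begin{proof}
Let $a=1-\sigma$ with $\sigma>0$ small. For $\mu,\varepsilon>0$ put $\ell(x)=\mu x$ and $W_0(x)=\mu x+\varepsilon x^a$. Expanding gives
\[
S_0W_0=\ell^k+\sum_{l=1}^kC_l(\sigma)\,\ell^{k-l}(\varepsilon x^a)^l,
\]
where
\[
C_l(\sigma)=\binom{k-1}lJ(k-1-l\sigma,1)+\binom{k-1}{l-1}J\bigl(k-1-(l-1)\sigma,1-\sigma\bigr).
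\]
We have $C_l(0)=\binom kl$ and $C_l'(0)=-\binom kl\frac lk\,\kappa'(1)<0$. So we can fix $\sigma$ and $\theta>0$ such that, for all $\mu$ and $\varepsilon$,
\begin{equation}\label{eq:strict}
S_0W_0-\ell^k\le(1-\theta)(W_0^k-\ell^k).
\end{equation}
Choose $w\in(0,1)$ with $(1-w)^{n-1}>1-\theta$. Let $U=U_\mu$ and $W=U+\varepsilon x^a$. We claim that
\begin{equation}\label{eq:super}
SW(x)<B(W(x))\qquad\text{if $x>0$ and }W_0(nx)\le w.
\end{equation}
On $[0,nx]$ we have $U\le\ell$, $W\le W_0$ and $A(W)-A(U)\le\binom{n-1}{k-1}(W_0^{k-1}-\ell^{k-1})$. Hence, at the point $x$,
\[
SW-SU=(A(W)-A(U))*W(n\,\cdot)+A(U)*(W-U)(n\,\cdot)\le\binom nk(S_0W_0-\ell^k).
\]
On the other hand $U(x)\ge(1-w)\ell(x)$, so at $x$ we also have
\[
B(W)-B(U)\ge\binom nk(1-w)^{n-k}(W^k-U^k)\ge\binom nk(1-w)^{n-1}(W_0^k-\ell^k).
\]
Since $SU=B(U)$, the claim \eqref{eq:super} follows from \eqref{eq:strict}.

Now choose $x_0$ with $F(x_0)\le w/(2n)$. Suppose that $F\le U$ on $[x_0,nx_0]$, but that
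\[
\varepsilon=\sup_{0<x\le x_0}\frac{F(x)-U(x)}{x^a}>0.
\]
By Lemma~\ref{lem:peaks} the supremum is attained at some $x_*>0$. Then $F\le W$ on $[0,nx_0]$ and $F(x_*)=W(x_*)$. As $U(x_*)\le\frac12$, we have $\ell(x_*)\le2U(x_*)$. Therefore $W_0(nx_*)\le nW_0(x_*)\le2nF(x_*)\le w$. Now \eqref{eq:super} gives
\[
B(F(x_*))=SF(x_*)\le SW(x_*)<B(W(x_*)),
\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:tail}
Let $X$ have law $F$ and let $\mu>0$. If $\E e^{m\mu X/n}>n/(n-m)$, then $F(x)\le U_\mu(x)$ for all large $x$.
\end{lem}

\begin{proof}
Put $Y=X/n$ and $h(x)=\bar F(x)^me^{m\mu x}$. Choose $0<y_1<y_2$ such that
\[
\E[e^{m\mu Y};\,y_1\le Y\le y_2]>\frac n{n-m}.
\]
The identity says that $1-B(F(x))=\E[1-A(F(x-Y))]$. We apply Lemma~\ref{lem:beta}(2) to both sides and use $\binom{n-1}m/\binom nm=(n-m)/n$. This yields $\xi>1$ and $x_1>y_2$ such that
\[
h(x)\ge\xi\inf_{[x-y_2,\,x-y_1]}h\qquad\text{for }x\ge x_1.
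\]
There is $c>0$ with $h(x)\ge c\,\xi^{x/y_2}$ on $[0,x_1]$. By induction in steps of length $y_1$, this bound holds for all $x$. In particular $h(x)\ge1$ for large $x$.
\end{proof}

\begin{thm}\label{thm:unique}
Let $2\le k<n$ and $\sum_{j=1}^{k-1}1/j<\log n$. Then every solution of \eqref{eq:B} is an exponential law.
\end{thm}

\begin{proof}
The hypothesis of Lemma~\ref{lem:tail} holds for large $\mu$. Together with $F<1$ and Lemma~\ref{lem:hopf}, this shows that $F\le U_\mu$ everywhere for some $\mu$. Let $\lambda>0$ be the least such $\mu$, put $U=U_\lambda$, and suppose that $F\ne U$.

We first show that $F<U$ on $(0,\infty)$. If $F(x)=U(x)$ for some $x>0$, then
\[
0=SU(x)-SF(x)\ge\int_0^x(U-F)(nx-nt)\,dA(U(t)).
\]
The measure $dA(U)$ has a positive density, so $F=U$ on $[0,nx)$. Repeating this argument gives $F=U$ everywhere, contrary to our assumption.

Since $F\le U$ and $F\neq U$, the value $\E e^{m\lambda X/n}$ exceeds its value for the law $U$, which is $n/(n-m)$. By monotone convergence the hypothesis of Lemma~\ref{lem:tail} holds for some $\mu<\lambda$. Thus $F\le U_\mu$ on $[x_1,\infty)$ for some $x_1>x_0$. On $[x_0,x_1]$ the function $-x^{-1}\log\bar F(x)$ is upper semicontinuous and less than $\lambda$. After increasing $\mu$, still below $\lambda$, we therefore have $F\le U_\mu$ on $[x_0,\infty)$. By Lemma~\ref{lem:hopf} this holds everywhere, which contradicts the minimality of $\lambda$.
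\end{proof}

\subsection{Solutions with heavy tails}
Finally we consider \eqref{eq:B} when $d<0$. We construct a law with $TF\ge F$ and iterate. The starting point is the Weibull law $V_a(x)=1-e^{-x^a}$.

\begin{lem}\label{lem:weibull}
If $d<0$, then $SV_a\ge B(V_a)$ for all $a<1$ sufficiently close to $1$.
\end{lem}

\begin{proof}
Let $b=1/a$. Let $E_0,E_1,\ldots$ be independent with law $U_1$, and put $R=E_{k-1:n-1}$ and $Y=E_0/n$. Then $R+Y\eqd E_{k:n}$, and $E_0^b$ has law $V_a$. So we have to show that
\begin{equation}\label{eq:goal}
\pp(R^b+n^{b-1}Y^b\le x^b)\ge\pp(R+Y\le x)\qquad\text{for all }x>0.
\end{equation}
The density of $(R/x,Y/x)$ is proportional to $u^{k-2}h(u,w)$, where
\[
h(u,w)=\Bigl(\frac{1-e^{-xu}}u\Bigr)^{k-2}e^{-mxu-nxw}.
\]
Since $0\le1/t-1/(e^t-1)\le1$ for $t>0$ and $m+k-2=n-1$, we have
\begin{equation}\label{eq:slopes}
0\le-\partial_u\log h\le(n-1)x,\qquad-\partial_w\log h=nx.
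\end{equation}
Let $\Omega_b=\{u,w\ge0:u^b+n^{b-1}w^b\le1\}$. The two events in \eqref{eq:goal} correspond to $\Omega_b$ and $\Omega_1$. Letting $x\to0$ in the quotient of their probabilities shows that the quotient of the integrals of $u^{k-2}$ over $\Omega_b$ and $\Omega_1$ is $\kappa(a)$. By Lemma~\ref{lem:kappa} this exceeds $1$ for $a<1$ close to $1$. It therefore suffices to find a constant $h_*>0$ with $h\ge h_*$ on $\Omega_b\setminus\Omega_1$ and $h\le h_*$ on $\Omega_1\setminus\Omega_b$.

The upper boundary $\gamma(w)=(1-n^{b-1}w^b)_+^{1/b}$ of $\Omega_b$ is concave on $[0,w_b]$, where $w_b=n^{(1-b)/b}<1$ is its first zero. We have $\gamma(0)=1$ and $\gamma'(0)=0$. Hence there is $w_*\in(0,w_b)$ such that $\gamma(w)>1-w$ on $(0,w_*)$ and $\gamma(w)<1-w$ on $(w_*,1)$. Put $u_*=1-w_*$. The derivative of $(1-w)^b+n^{b-1}w^b$ with respect to $b$ at $b=1$ is $(1-w)\log(1-w)+w\log(nw)$, which is positive for $w$ near $1$. So $u_*$ stays bounded away from $0$ as $b\to1$.

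By concavity, the quotient $|\gamma(w)-u_*|/|w-w_*|$ is at most $|\gamma'(w_*)|\le(n/u_*)^{b-1}$ for $w<w_*$, and at most $u_*/(w_b-w_*)$ for $w>w_*$. Both bounds tend to $1$ as $b\to1$, so we may assume that they are at most $n/(n-1)$. Then
\begin{align*}
w<w_*\quad\text{and}\quad(n-1)(u-u_*)&\le n(w_*-w)&&\text{on }\Omega_b\setminus\Omega_1,\\
w>w_*\quad\text{and}\quad(n-1)(u_*-u)&\le n(w-w_*)&&\text{on }\Omega_1\setminus\Omega_b.
\end{align*}
By \eqref{eq:slopes} we can take $h_*=h(u_*,w_*)$.
\end{proof}

Put $\alpha=\log m/\log n\in(0,1)$, and fix $a\in(\alpha,1)$ as in Lemma~\ref{lem:weibull}. For $\Lambda\ge1$ let $H(x)=\min(x^a,\Lambda x^\alpha)$ and $F_\Lambda=1-e^{-H}$. The next proof uses the standard splitting for subexponential laws, see \cite{Pi}.

\begin{lem}\label{lem:sub}
If $\Lambda$ is large enough, then $TF_\Lambda\ge F_\Lambda$.
\end{lem}

\begin{proof}
The function $H$ is concave. It satisfies $H(nx)\ge mH(x)$, $xH'(x)\le aH(x)$ and $H(x)\ge\min(x^a,x^\alpha)$. For a sample from $F_\Lambda$ let $Z=X_{k-1:n-1}$ and $Y=X_0/n$, and put $\Phi=e^{-mH}$. Then
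\[
\pp(Z>x)\le\binom{n-1}m\Phi(x),\qquad\pp(Y>x)\le\Phi(x).
\]
Splitting according to the size of the two summands gives
\begin{align*}
\pp(Z+Y>x)\le{}&\binom{n-1}m\E[\Phi(x-Y);\,Y\le x/2]+\E[\Phi(x-Z);\,Z\le x/2]\\
&+\binom{n-1}m\Phi(x/2)^2.
\end{align*}
All the following limits as $x\to\infty$ are uniform in $\Lambda$. Since $H(x)\le2^aH(x/2)$, the last term is $o(\Phi(x))$. For $0\le y\le x/2$ we have
\[
H(x)-H(x-y)\le ay\,\frac{H(x-y)}{x-y}\le\min\bigl(aH(y),\,y(x/2)^{a-1}\bigr).
\]
The variables $Y$ and $Z$ form tight families as $\Lambda$ varies. The variables $mH(Y)$ and $mH(Z)$ have tails at most $\binom{n-1}me^{-t}$, so $e^{amH(Y)}$ and $e^{amH(Z)}$ are uniformly integrable. Hence both expectations above are at most $(1+o(1))\Phi(x)$, and
\[
1-SF_\Lambda(x)\le\Bigl(\binom{n-1}m+1+o(1)\Bigr)\Phi(x),\qquad
1-B(F_\Lambda(x))=\Bigl(\binom nm+o(1)\Bigr)\Phi(x).
\]
Now $\binom nm-\binom{n-1}m=\binom{n-1}{m-1}\ge2$. So $SF_\Lambda\ge B(F_\Lambda)$ on $[x_1,\infty)$ for some $x_1$ independent of $\Lambda$. For large $\Lambda$ we have $F_\Lambda=V_a$ on $[0,nx_1]$, and Lemma~\ref{lem:weibull} gives the inequality on $[0,x_1]$.
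\end{proof}

\begin{thm}\label{thm:heavy}
Let $2\le k<n$ and $\sum_{j=1}^{k-1}1/j>\log n$. Then \eqref{eq:B} has a solution $F$ with
\[
-\log\bar F(x)=x^\alpha+O(1),\qquad\alpha=\frac{\log(n-k+1)}{\log n}.
\]
In particular $F$ is not exponential.
\end{thm}

\begin{proof}
Take $\Lambda$ as in Lemma~\ref{lem:sub}. The laws $F_j=T^jF_\Lambda$ increase with $j$. Define $K$ by $e^{(m-1)K}=\binom nm$. We claim that $\bar F_j(x)\ge e^{-K-\Lambda x^\alpha}$ for all $j$. This is clear for $j=0$. If it holds for $j$, then by Lemma~\ref{lem:beta}(2)
\[
\binom nm\bar F_{j+1}(x)^m\ge1-SF_j(x)\ge\bar F_j(nx)\ge e^{-K-m\Lambda x^\alpha},
\]
which is the claim for $j+1$. Hence the $F_j$ converge weakly to a law $F$ with
\[
e^{-K-\Lambda x^\alpha}\le\bar F(x)\le e^{-H(x)}.
\]
By the weak continuity of $T$ it is a solution. Rescaling removes the factor $\Lambda$.
\end{proof}

\begin{cor}\label{cor:class}
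Let $2\le k\le n$. Among all laws, each of the identities \eqref{eq:R} and \eqref{eq:A} characterizes the exponential laws if and only if $k=n$. The identity \eqref{eq:B} does so if and only if $k=n$ or $\sum_{j=1}^{k-1}1/j<\log n$.
\end{cor}

\begin{proof}
Since $\log n$ is irrational, we have $d\ne0$. The claim thus follows from Theorems~\ref{thm:max}, \ref{thm:periodic}, \ref{thm:unique} and~\ref{thm:heavy}.
\end{proof}

\begin{ex}
For the median of three we have $d=\log3-1>0$. Of the three identities
\[
X_{2:3}\eqd\frac{X_1}3+\frac{X_2}2,\qquad X_{2:3}\eqd X_{1:3}+\frac{X_0}2,\qquad X_{2:3}\eqd X_{1:2}+\frac{X_0}3,
\]
only the last one therefore characterizes the exponential law. The first failure of \eqref{eq:B} is $X_{3:4}\eqd X_{2:3}+X_0/4$, which has a solution with $-\log\bar F(x)=\sqrt x+O(1)$. For large $n$ the threshold lies at $k/n\approx0.5615$, the exponential of minus Euler's constant.
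\end{ex}

\begin{rem}
For $k<n$ we have not described all solutions in the cases where uniqueness fails. We have also not determined whether the solutions of Theorem~\ref{thm:heavy} have a density, as those of Theorem~\ref{thm:periodic} do.
\end{rem}

\end{document}
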